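\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}^{\uparrow}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{T_{\infty}^{+}}
\newcommand{\Hzero}{$\mathbb{H}_{0}$}
\newcommand{\Htwo}{$\mathbb{H}_{2}$}

\begin{document}

\title{On the speed of explosion of continuous-state nonlinear branching processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Zhou proved that a continuous-state nonlinear branching process, driven by a L\'evy process with finite positive mean, explodes along a deterministic curve. We give a short proof of their theorem under the original hypotheses. It works with the total time spent above a level in place of the first passage time, so that no overshoot appears, and one weak law of large numbers covers both regimes of rate functions. We also recover their limit theorem for the residual explosion time and remove its square integrability assumption.
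\end{abstract}

\section{Introduction}

Running a spectrally positive L\'evy process $\xi$ at a state dependent rate $R$ produces a continuous-state nonlinear branching process $X$. The choice $R(x)=x$ gives the classical continuous-state branching process. Power rates are treated in \cite{LiPS2019}, and a wider class of models in \cite{LYZ2019}. The speed at which $X$ comes down from infinity is studied in \cite{FLZ2021}, along the lines of \cite{BMR2016} for birth-and-death processes.

If $\xi$ has finite positive mean, then $X$ can explode exactly when $1/R$ is integrable at infinity; see \cite{DK2016}. The speed of explosion, meaning the behavior of $X(\T-t)$ as $t\to0+$ for the explosion time $\T$, is determined by \cite{LZ2021} for a slow and a fast regime of rate functions. Later, \cite{LFZ2024} consider infinite means under regular variation of $R$ and of the Laplace exponent, and \cite{BDS2024} describe the extensions of $X$ from infinity. We know of no second proof of the theorem of Li and Zhou in its full generality.

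For monotone $R$ one can simply compare $\xi$ with a linear function. The theorem, however, assumes regularity only of the tail integral of $1/R$, and $R$ itself may be very rough. \cite{LZ2021} study the time $\T-T_x^+$ that remains after the first passage above $x$. This forces them to control the overshoot, and they do so with its stationary law and an asymptotic formula for the scale function. In the slow regime they then estimate two moments, with the help of Karamata's theorem. In the fast regime they use local times, Plancherel's theorem and an Abelian lemma. Finally, excursion theory takes them from the running maximum to the process itself.

The proof given here rests on two observations. The first is that $\T-T_x^+$ can be replaced by the total time $A_x$ that $X$ spends above $x$. This is an integral over the whole path of $\xi$ and involves no stopping time. It still determines the speed, because $\xi$ is asymptotically monotone by the strong law of large numbers. In the slow regime $A_x$ is an occupation time with a widely spread weight, so it obeys a weak law of large numbers. The second observation is that the fast regime needs no limit theorem of its own. There $A_x$ is bounded above by Markov's inequality, and bounded below by the same weak law, applied to a smaller and flatter weight. The classical renewal theorem is the deepest result used. Scale functions, overshoots, local times, excursions and regular variation theory play no part.

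Some ideas are retained from earlier work. The second moment method is the one that \cite{LZ2021} use in the slow regime. Turning an estimate on times into an estimate on positions is a step common to that paper, \cite{BMR2016} and \cite{FLZ2021}. Our weak law is an analogue of the mean ergodic theorem of \cite{BH1960} for mixing sequences.

Section 2 contains the definitions, the three classical facts that we quote, and two lemmas. The theorems are stated in Section 3. The speed of explosion is proved in Sections 4.1--4.3. Section 4.4, which is not needed for it, deals with the residual explosion time. Throughout, statement numbers and comments on \cite{LZ2021} refer to its arXiv version.

\section{Spectrally positive L\'evy processes and their time changes}

Let $\xi$ be a L\'evy process without negative jumps. We write $\bP_z$ for its law when $\xi_0=z$, and $\bP=\bP_0$. Define $\psi$ by $\bE(e^{-s\xi_t})=e^{t\psi(s)}$ for $s\geq0$, let $p$ be the largest zero of $\psi$, and put $\gamma:=\bE(\xi_1)=-\psi'(0+)$. As in \cite{LZ2021}, the standing assumption is
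\[
p,\gamma\in(0,\infty).
\]
In particular $\psi<0$ on $(0,p)$. Put $\tau_a^-:=\inf\{t>0:\xi_t<a\}$ and $\tau_a^+:=\inf\{t>0:\xi_t>a\}$. We quote the following facts.

\begin{enumerate}[(F1)]
\item \emph{Strong law of large numbers} \citep[Theorem 36.5]{Sato1999}. Almost surely, $\xi_t/t\to\gamma$ as $t\to\infty$.
\item \emph{Downward passage} \citep[Theorem 3.12]{Kyp2014}. For $a<z$ we have $\bP_z(\tau_a^-<\infty)=e^{-p(z-a)}$, and $\xi(\tau_a^-)=a$ on this event. Thus $\xi_0-\inf_t\xi_t$ is exponential with rate $p$.
\item \emph{Renewal theorem} (\citealp{Bla1953}; \citealp[Section XI.9]{Fel1971}). If the steps of a random walk $(S_n)$ on $\bR$ have a nonarithmetic law with finite mean $\gamma>0$, then $\sum_n\bP(y<S_n\leq y+\delta)\to\delta/\gamma$ as $y\to\infty$, for every $\delta>0$.
\end{enumerate}

The potential measure $U(dy):=\int_0^\infty\bP(\xi_t\in dy)\,dt$ is finite on bounded sets, since
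\begin{equation}\label{eq:laplace}
\int_{\bR}e^{-sy}U(dy)=\int_0^\infty e^{t\psi(s)}\,dt=\frac{-1}{\psi(s)}\quad\text{for }0<s<p.
\end{equation}

\begin{lem}\label{lem:u}
The measure $U$ has a bounded right-continuous density $u$ with
\[
\lim_{y\to-\infty}u(y)=0\quad\text{and}\quad\lim_{y\to\infty}u(y)=1/\gamma.
\]
The function $e^{-py}u(y)$ is nonincreasing on $\bR$ and constant on $(-\infty,0)$.
\end{lem}

\begin{rmk}
The content of Lemma \ref{lem:u} is known. Corollary 8.9 of \cite{Kyp2014} expresses $u$ through the scale function, and the limit at $+\infty$ then corresponds to Lemma 2 of \cite{LZ2021}. We give a direct proof that uses neither result.
\end{rmk}

For a Borel function $g\geq0$ on $\bR$ put
\[
I(g):=\int_0^\infty g(\xi_t)\,dt.
\]
Functions on $(0,\infty)$ are always extended by $0$ to $\bR$. The next lemma is the weak law mentioned in the introduction.

\begin{lem}\label{lem:lln}
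Let $(g_x)$ be probability densities on $(0,\infty)$ such that
\[
q(g_x):=\sup_{y\in\bR}\int_y^{y+1}g_x(r)\,dr\longrightarrow0\quad\text{as }x\to\infty.
\]
Then $\gamma I(g_x)\to1$ in $L^2(\bP_z)$ for every $z$.
\end{lem}

We now define $X$. Let $R:(0,\infty)\to(0,\infty)$ be Borel and locally bounded away from $0$, and put
\[
\omega:=1/R,\qquad \eta(t):=\int_0^t\omega(\xi_s)\,ds,\qquad X(t):=\xi(\eta^{-1}(t))\quad\text{for }t<\eta(\tau_0^-).
\]
At time $\eta(\tau_0^-)$ the process is absorbed, at $0$ if $\tau_0^-<\infty$ and at $\infty$ otherwise. Let $T_x^+:=\inf\{t>0:X(t)>x\}$, and let $\T$ be the time at which $X$ reaches $\infty$.

We keep the labels of \cite{LZ2021} for the two conditions on $R$:
\begin{align*}
\mathbb{H}_0:\quad&\varphi(x):=\frac1\gamma\int_x^\infty\omega(y)\,dy<\infty\quad\text{for }x>0;\\
\mathbb{H}_2:\quad&\lim_{y\to\infty}\frac{\varphi(x+y)}{\varphi(y)}=e^{-\lambda x}\quad\text{for some $\lambda\in[0,\infty)$ and all $x>0$.}
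\end{align*}
The slow regime is $\lambda=0$ and the fast regime is $\lambda>0$. The function $\varphi$ is continuous and strictly decreasing to $0$. Its inverse $\varphi^{-1}(t)$ is therefore defined for small $t>0$, and tends to $\infty$ as $t\to0+$.

Assume \Hzero, let $z>0$, and put
\[
A_x:=I\big(\omega\one_{(x,\infty)}\big)\quad\text{for }x>0.
\]
By Lemma \ref{lem:u},
\begin{equation}\label{eq:mean}
\bE_z(A_x)=\int_x^\infty\omega(y)u(y-z)\,dy\leq\gamma\|u\|_\infty\,\varphi(x)<\infty.
\end{equation}
On $\{\tau_0^-=\infty\}$ we have $\inf_t\xi_t>0$ almost surely by (F2), so that $\T=\eta(\infty)=A_{1/n}<\infty$ for large $n$. The law conditioned on explosion is thus
\[
\bQ_z:=\bP_z(\,\cdot\mid\T<\infty)=\bP_z(\,\cdot\mid\tau_0^-=\infty).
\]
The conditioning event has probability $1-e^{-pz}>0$. Hence convergence in probability, or almost surely, under $\bP_z$ implies the same under $\bQ_z$.

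Under $\bQ_z$ the map $\eta$ is an increasing homeomorphism from $[0,\infty)$ onto $[0,\T)$. The substitution $s=\eta(t)$ shows that $A_x$ is the time spent by $X$ above $x$ before explosion:
\begin{equation}\label{eq:above}
A_x=\int_0^{\T}\one(X(s)>x)\,ds.
\end{equation}

\section{Main results}

From now on $p,\gamma\in(0,\infty)$, the conditions \Hzero\ and \Htwo\ hold, and $z>0$ is fixed. We begin with the estimate on $A_x$ from which the speed is read off.

\begin{prop}\label{prop:A}
The following limits hold in $\bP_z$-probability as $x\to\infty$.
\begin{enumerate}[(i)]
\item If $\lambda=0$, then $A_x/\varphi(x)\to1$.
\item If $\lambda>0$, then $A_{hx}/\varphi(x)\to0$ and $A_{x/h}/\varphi(x)\to\infty$ for every $h>1$.
\end{enumerate}
\end{prop}

The main theorem is Theorem 3 of \cite{LZ2021}, where it is stated for $z=1$.

\begin{thm}[Li and Zhou]\label{thm:speed}
The following limits hold in $\bQ_z$-probability as $t\to0+$.
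\begin{enumerate}[(a)]
\item If $\lambda=0$ and $\liminf_{y\to\infty}\varphi(y)/\varphi(hy)\in(1,\infty]$ for every $h>1$, then
\begin{equation}\label{eq:speed}
\frac{X(\T-t)}{\varphi^{-1}(t)}\to1\quad\text{and}\quad\frac{\inf_{0<s<t}X(\T-s)}{\varphi^{-1}(t)}\to1.
\end{equation}
\item If $\lambda>0$, then
\[
\frac{X(\T-t)}{-\log t}\to\frac1\lambda\quad\text{and}\quad\frac{\inf_{0<s<t}X(\T-s)}{-\log t}\to\frac1\lambda.
\]
\end{enumerate}
\end{thm}

The same tools give Theorem 2 of \cite{LZ2021}, with one hypothesis fewer.

\begin{thm}\label{thm:residual}
Let $x\to\infty$.
\begin{enumerate}[(A)]
\item If $\lambda=0$, then $(\T-T_x^+)/\varphi(x)\to1$ in $\bQ_z$-probability.
\item If $\lambda>0$, then under $\bQ_z$
\[
\Big(\frac{\varphi(X(T_x^+))}{\varphi(x)},\ \frac{\T-T_x^+}{\varphi(X(T_x^+))},\ \frac{\T-T_x^+}{\varphi(x)}\Big)
\Longrightarrow\big(e^{-\lambda\varrho},\ Z,\ e^{-\lambda\varrho}Z\big)
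\]
in distribution. Here $Z:=\lambda\gamma\int_0^\infty e^{-\lambda\xi_t}\,dt$ with $\xi_0=0$, and $\varrho\geq0$ is independent of $Z$ with
\begin{equation}\label{eq:rho}
\bE(e^{-s\varrho})=\frac{p\,\psi(s)}{\gamma s(s-p)}\quad\text{for }s>0,\ s\neq p.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
For part (B), \cite{LZ2021} also assume that
\begin{equation}\label{eq:L2}
\limsup_{x\to\infty}\frac1{\varphi^2(x)}\int_x^\infty\omega^2(y)\,dy<\infty.
\end{equation}
They state the speed in the fast regime without \eqref{eq:L2}, but deduce it from part (B). Condition \eqref{eq:L2} is not used below, and it does not follow from \Htwo. For an example, take $\omega(y)=e^{-\lambda y}a(y)$, where on each $[n,n+1)$ the function $a$ is positive, bounded and periodic with period $1/n$ and mean $1$, and where $\int_n^{n+1}a^2(y)\,dy\to\infty$. Then $\varphi(x)\sim e^{-\lambda x}/(\lambda\gamma)$, while \eqref{eq:L2} fails.
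\end{rmk}

\section{Proofs}

\subsection{Proofs of Lemmas \ref{lem:u} and \ref{lem:lln}}

\begin{proof}[Proof of Lemma \ref{lem:u}]
Let $a>0$, and count only the time that $\xi$ spends in a Borel set $B$ after $\tau_{-a}^-$. By (F2) and the strong Markov property,
\[
U(B)\geq e^{-pa}U(B+a),\quad\text{with equality if }B\subset(-\infty,-a).
\]
For $\nu(dy):=e^{-py}U(dy)$ this reads $\nu(B)\geq\nu(B+a)$, with the same case of equality. Let $N$ be a distribution function of $\nu$, that is, $N(y)-N(x)=\nu((x,y])$. The choice $B=(y-a,y]$ shows that the monotone function $N$ is midpoint concave, hence concave, and that it is affine on $(-\infty,0)$. So $U$ has the density $u(y):=e^{py}N'_+(y)$, where the right derivative $N'_+$ is finite, right-continuous, nonincreasing, and constant on $(-\infty,0)$. In particular $u$ is locally bounded and tends to $0$ at $-\infty$. The monotonicity also gives, for $\delta>0$,
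\begin{equation}\label{eq:sandwich}
e^{-p\delta}\,\frac{U((y,y+\delta])}{\delta}\leq u(y)\leq e^{p\delta}\,\frac{U((y-\delta,y])}{\delta}.
\end{equation}

Let $S_n$ be the value of $\xi$ at the $n$th jump time of an independent Poisson process of rate $1$. Then $(S_n)$ is a random walk with mean step $\gamma$, and $U=\sum_{n\geq1}\bP(S_n\in\cdot\,)$. The law of $S_1$ is dominated by $U$, so it has a density and is nonarithmetic. By (F3), both fractions in \eqref{eq:sandwich} tend to $1/\gamma$ as $y\to\infty$. Letting $\delta\to0+$ gives $u(y)\to1/\gamma$, and it follows that $u$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lln}]
For Borel $f,g\geq0$, write $I(f)I(g)$ as an integral over two times and apply the Markov property at the earlier one. This gives Kac's second moment formula
\begin{equation}\label{eq:kac}
\bE_z\big(I(f)I(g)\big)=\iint f(y)g(y')K(y-z,y'-z)\,dy\,dy',
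\end{equation}
where
\[
K(y,y'):=u(y)u(y'-y)+u(y')u(y-y').
\]
By Lemma \ref{lem:u}, $K$ is bounded. When $y$, $y'$ and $|y-y'|$ all tend to $\infty$, the term that begins with the smaller variable tends to $\gamma^{-2}$ and the other term tends to $0$.

Let $Y_x,Y_x'$ be independent with density $g_x$. For every integer $n\geq1$,
\[
\bP(Y_x\leq n)\leq n\,q(g_x)\quad\text{and}\quad\bP(|Y_x-Y_x'|\leq n)\leq2n\,q(g_x).
\]
Thus $Y_x$, $Y_x'$ and $|Y_x-Y_x'|$ tend to $\infty$ in probability. By bounded convergence,
\begin{align*}
\bE_z\big(I(g_x)\big)&=\bE\big(u(Y_x-z)\big)\to\gamma^{-1},\\
\bE_z\big(I(g_x)^2\big)&=\bE\big(K(Y_x-z,Y_x'-z)\big)\to\gamma^{-2},
\end{align*}
and therefore $\bE_z\big((\gamma I(g_x)-1)^2\big)\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:A}}

\begin{proof}
(i) The function $g_x:=\omega\one_{(x,\infty)}/(\gamma\varphi(x))$ is a probability density, and by \Htwo
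\[
q(g_x)=\sup_{y\geq x}\frac{\varphi(y)-\varphi(y+1)}{\varphi(x)}\leq\sup_{y\geq x}\Big(1-\frac{\varphi(y+1)}{\varphi(y)}\Big)\to0.
\]
Lemma \ref{lem:lln} gives $A_x/\varphi(x)=\gamma I(g_x)\to1$.

(ii) Put $\ell:=-\log\varphi$. This function is increasing, and $\ell(y+1)-\ell(y)\to\lambda$ by \Htwo. Summing over the integers gives
\begin{equation}\label{eq:ell}
\ell(x)/x\to\lambda\quad\text{as }x\to\infty.
\end{equation}
Hence $d_x:=\ell(x)-\ell(x/h)\to\infty$. The first limit follows from \eqref{eq:mean} and Markov's inequality, since $\varphi(hx)/\varphi(x)=e^{-d_{hx}}\to0$.

For the second limit we flatten $\omega$ by dividing it by $\varphi$. As $\ell$ is an indefinite integral of $\omega/(\gamma\varphi)$, the function
\[
g_x(y):=\frac{\omega(y)}{\gamma\,d_x\,\varphi(y)}\,\one(x/h<y\leq x)
\]
is a probability density, and $q(g_x)\leq(\lambda+1)/d_x$ for large $x$. Since $\varphi(y)\geq\varphi(x)$ for $y\leq x$, Lemma \ref{lem:lln} gives
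\[
A_{x/h}/\varphi(x)\geq d_x\,\gamma I(g_x)\to\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:speed}}

\begin{proof}
We prove \eqref{eq:speed} in both regimes. Part (b) then follows, because $-\log t=\ell(\varphi^{-1}(t))\sim\lambda\varphi^{-1}(t)$ by \eqref{eq:ell}.

Fix $h>1$ and put $x:=\varphi^{-1}(t)$. As $t\to0+$,
\begin{equation}\label{eq:bracket}
\bQ_z\big(A_{hx}<t<A_{x/h}\big)\to1.
\end{equation}
In case (b) this follows from Proposition \ref{prop:A}(ii). In case (a) it follows from Proposition \ref{prop:A}(i), since by assumption
\[
\limsup_{x\to\infty}\frac{\varphi(hx)}{\varphi(x)}<1<\liminf_{x\to\infty}\frac{\varphi(x/h)}{\varphi(x)}.
\]

For $t<\T$ put $\sigma_t:=\eta^{-1}(\T-t)$ and
\[
m_t:=\inf_{0<s<t}X(\T-s)=\inf_{r>\sigma_t}\xi_r,\qquad
M_t:=\sup_{s\leq\T-t}X(s)=\sup_{r\leq\sigma_t}\xi_r.
\]
By right-continuity, $m_t\leq X(\T-t)\leq M_t$. As $t\to0+$ we have $\sigma_t\to\infty$, so (F1) gives $m_t\sim\gamma\sigma_t\sim M_t$ almost surely. In particular,
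\begin{equation}\label{eq:ratio}
\bQ_z\big(t<\T,\ M_t\leq hm_t\big)\to1.
\end{equation}

Now recall \eqref{eq:above}. If $A_{hx}<t$, then $X$ cannot stay above $hx$ throughout the last $t$ units of time, so $m_t\leq hx$. If $A_{x/h}>t$, then $X$ exceeds $x/h$ before time $\T-t$, so $M_t>x/h$. On the intersection of the events in \eqref{eq:bracket} and \eqref{eq:ratio} we therefore have
\[
h^{-2}x<m_t\leq X(\T-t)\leq M_t\leq h^2x.
\]
Since $h>1$ is arbitrary, \eqref{eq:speed} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:residual}}

For $x>\xi_0$ put
\[
J_x:=\int_{\tau_x^+}^\infty\omega(\xi_t)\,dt\in[0,\infty]\quad\text{and}\quad O_x:=\xi(\tau_x^+)-x.
\]
Under $\bQ_z$ we have $\T-T_x^+=J_x$ and $X(T_x^+)=x+O_x$.

\begin{proof}[Proof of Theorem \ref{thm:residual}(A)]
Fix $k>0$ and let $x>\max(k,z)$. We have $A_x\leq J_x\leq A_{x-k}$ unless $\xi$ visits $(-\infty,x-k]$ after $\tau_x^+$. By (F2), this exceptional event has $\bP_z$-probability at most $e^{-pk}$. Since $\varphi(x-k)\sim\varphi(x)$, Proposition \ref{prop:A}(i) shows that both $A_x/\varphi(x)$ and $A_{x-k}/\varphi(x)$ tend to $1$ in probability. Now let $k\to\infty$.
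\end{proof}

For part (B) we identify $Z$ and $\varrho$ in turn. The first comes from formula \eqref{eq:kac} again.

\begin{lem}\label{lem:Z}
If $\lambda>0$, then $Z<\infty$ almost surely, and in $\bP$-probability
\[
D_x:=\frac1{\varphi(x)}\int_0^\infty\omega(x+\xi_t)\,dt\to Z\quad\text{as }x\to\infty.
\]
\end{lem}

\begin{proof}
Fix $k>0$. For $x>k$ consider the probability densities
\[
g_x(y):=\frac{\omega(x+y)}{\gamma\varphi(x-k)}\one(y>-k)\quad\text{and}\quad g(y):=\lambda e^{-\lambda(y+k)}\one(y>-k).
\]
By \Htwo, the tails of $g_x$ converge to those of $g$. So the laws on $\bR^2$ with densities $g_x\otimes g_x$ and $g_x\otimes g$ converge weakly to the law with density $g\otimes g$. By Lemma \ref{lem:u}, $u$ has at most countably many discontinuities, so the bounded function $K$ is continuous almost everywhere. It follows from \eqref{eq:kac} that $\bE(I(g_x)^2)$ and $\bE(I(g_x)I(g))$ both tend to $\bE(I(g)^2)<\infty$. Hence $I(g_x)\to I(g)$ in $L^2(\bP)$.

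On the event $\{\inf_t\xi_t>-k\}$, which has probability $1-e^{-pk}$,
\[
D_x=\gamma\,\frac{\varphi(x-k)}{\varphi(x)}\,I(g_x)\quad\text{and}\quad Z=\gamma e^{\lambda k}I(g).
\]
Let $x\to\infty$ and then $k\to\infty$.
\end{proof}

The overshoot enters only now, because it is part of the statement. Its convergence is classical, and the form \eqref{eq:rho} of the limit is Lemma 3 of \cite{LZ2021}. We derive both from Lemma \ref{lem:u}.

\begin{lem}\label{lem:rho}
Under every $\bP_z$, $z\geq0$, the overshoot $O_x$ converges in distribution, as $x\to\infty$, to a random variable $\varrho$ satisfying \eqref{eq:rho}.
\end{lem}

\begin{proof}
By spatial homogeneity we may take $z=0$. The mean occupation measure of $\xi-x$ after $\tau_x^+$ has the right-continuous density $w_x(y):=\bE(u(y-O_x))$. Clearly $w_x(y)\leq u(x+y)$. Equality holds for $y\geq0$, because $\xi\leq x$ before $\tau_x^+$ and both sides are right-continuous. By Lemma \ref{lem:u}, the function $e^{-py}w_x(y)$ is nonincreasing and equals a constant $c_x$ for $y<0$. Therefore
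\[
u(x)=w_x(0)\leq c_x=w_x(0-)\leq u(x-),
\]
and $c_x\to1/\gamma$. For $0<s<p$, formula \eqref{eq:laplace} now gives
\begin{align*}
\frac{\bE(e^{-sO_x})}{-\psi(s)}=\int_{\bR}e^{-sy}w_x(y)\,dy
&=\frac{c_x}{p-s}+\int_0^\infty e^{-sy}u(x+y)\,dy\\
&\to\frac1\gamma\Big(\frac1{p-s}+\frac1s\Big).
\end{align*}
Thus $\bE(e^{-sO_x})$ converges on $(0,p)$ to the right side of \eqref{eq:rho}. That expression tends to $1$ as $s\to0+$, so no mass escapes to infinity. By analyticity, every subsequential limit law satisfies \eqref{eq:rho} for all $s>0$, $s\neq p$, and this determines it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:residual}(B)]
Put $V_x:=\big(O_x,\ J_x/\varphi(x+O_x)\big)$. By the strong Markov property, given $O_x=y$ the second coordinate has the law of $D_{x+y}$ under $\bP$. As $x+y\geq x$, Lemmas \ref{lem:Z} and \ref{lem:rho} show that $V_x\Longrightarrow(\varrho,Z)$, with independent coordinates, under both $\bP_z$ and $\bP$.

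We pass to $\bQ_z$ by a decomposition that \cite{LZ2021} use in the slow regime. For a bounded continuous $F$ on $[0,\infty)\times[0,\infty]$, the strong Markov property at $\tau_0^-$ gives
\begin{align*}
\bE_z\big(F(V_x);\tau_x^+<\tau_0^-\big)&=\bE_z\big(F(V_x)\big)-\bP_z(\tau_0^-<\tau_x^+)\,\bE\big(F(V_x)\big)\\
&\to\bP_z(\tau_0^-=\infty)\,\bE\big(F(\varrho,Z)\big).
\end{align*}
The events $\{\tau_x^+<\tau_0^-\}$ decrease almost surely to $\{\tau_0^-=\infty\}$, so $V_x\Longrightarrow(\varrho,Z)$ under $\bQ_z$ as well.

Finally, the convergence $\varphi(x+y)/\varphi(x)\to e^{-\lambda y}$ is uniform in $y\geq0$, since these are tails of probability laws and the limit is continuous. Hence $\varphi(x+O_x)/\varphi(x)-e^{-\lambda O_x}\to0$. This gives the joint convergence of the first two coordinates in (B), and the third coordinate is their product.
\end{proof}

\begin{thebibliography}{99}

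\bibitem[Baguley et~al.(2024)]{BDS2024}
Baguley, S., D\"oring, L. and Shi, Q. (2024). The structure of entrance and exit at infinity for time-changed L\'evy processes. arXiv:2410.07664.

\bibitem[Bansaye et~al.(2016)]{BMR2016}
Bansaye, V., M\'el\'eard, S. and Richard, M. (2016). Speed of coming down from infinity for birth-and-death processes. \emph{Adv. Appl. Probab.} 48, 1183--1210.

\bibitem[Blackwell(1953)]{Bla1953}
Blackwell, D. (1953). Extension of a renewal theorem. \emph{Pacific J. Math.} 3, 315--320.

\bibitem[Blum and Hanson(1960)]{BH1960}
Blum, J.~R. and Hanson, D.~L. (1960). On the mean ergodic theorem for subsequences. \emph{Bull. Amer. Math. Soc.} 66, 308--311.

\bibitem[D\"oring and Kyprianou(2016)]{DK2016}
D\"oring, L. and Kyprianou, A.~E. (2016). Perpetual integrals for L\'evy processes. \emph{J. Theoret. Probab.} 29, 1192--1198.

\bibitem[Feller(1971)]{Fel1971}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed. Wiley.

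\bibitem[Foucart et~al.(2021)]{FLZ2021}
Foucart, C., Li, P.-S. and Zhou, X. (2021). Time-changed spectrally positive L\'evy processes started from infinity. \emph{Bernoulli} 27, 1291--1318.

\bibitem[Kyprianou(2014)]{Kyp2014}
Kyprianou, A.~E. (2014). \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer.

\bibitem[Li et~al.(2024)]{LFZ2024}
Li, B., Foucart, C. and Zhou, X. (2024). Behaviors near explosion of nonlinear CSBPs with regularly varying mechanisms. arXiv:2404.06145.

\bibitem[Li and Zhou(2021)]{LZ2021}
Li, B. and Zhou, X. (2021). On the explosion of a class of continuous-state nonlinear branching processes. \emph{Electron. J. Probab.} 26, no. 148, 1--25. arXiv:1910.05914.

\bibitem[Li(2019)]{LiPS2019}
Li, P.-S. (2019). A continuous-state polynomial branching process. \emph{Stochastic Process. Appl.} 129, 2941--2967.

\bibitem[Li et~al.(2019)]{LYZ2019}
Li, P.-S., Yang, X. and Zhou, X. (2019). A general continuous-state nonlinear branching process. \emph{Ann. Appl. Probab.} 29, 2523--2555.

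\bibitem[Sato(1999)]{Sato1999}
Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\end{thebibliography}

\end{document}
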